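# Multi-solitons of the damped Klein–Gordon equation and the strict kissing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the damped nonlinear Klein–Gordon equation on $\mathbb R^d$ has a solution asymptotic to one positive and $k$ negative ground states if and only if $\mathbb R^d$ contains $k$ unit vectors with pairwise angles strictly greater than $60^\circ$. The threshold is $k\le5$ in the plane and $k\le12$ in $\mathbb R^3$. No symmetry is assumed, and convergence is required only along a sequence of times. The result covers every dimension $d\ge2$, and all energy-subcritical powers $p>1$ when $d\le 6$.

## 1. Introduction

Consider
$$\partial_t^2u+2\alpha\partial_tu-\Delta u+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad x\in\mathbb R^d, \tag{1}$$
where $\alpha>0$, $d\geq2$, and
$$1<p<\tfrac{d+2}{d-2}\quad(1<p<\infty\text{ if }d=2),\qquad p\le\tfrac d{d-2}\ \text{ if }d\ge7. \tag{2}$$
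The last restriction serves only to quote the Cauchy theory. Equation (1) is locally well posed in $H^1\times L^2$, solutions depend continuously on the data, and they continue as long as they remain bounded. With
$$S(u)=\tfrac12\|u\|_{H^1}^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad E=S(u)+\tfrac12\|\partial_tu\|_{L^2}^2,$$
one has $E'=-2\alpha\|\partial_tu\|_{L^2}^2$. For $d\le6$ these facts are [BRS, Theorem 2.3]. For $d\ge7$ they follow from semigroup theory, since $f:H^1\to L^2$ is Lipschitz on bounded sets.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. For $z=(z_0,\dots,z_k)\in(\mathbb R^d)^{k+1}$ put
$$Q_0=Q(\cdot-z_0),\quad Q_i=-Q(\cdot-z_i)\ \ (i\ge1),\quad Q_z=\sum_{i=0}^kQ_i,\quad D(z)=\min_{i\ne j}|z_i-z_j|.$$
A global solution is a *$(1,k)$-soliton* if, for some $z(t)$,
$$\|u(t)-Q_{z(t)}\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\qquad D(z(t))\to\infty\qquad(t\to\infty).$$
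It is a *sequential $(1,k)$-soliton* if this holds along some sequence $t_n\to\infty$. The latter is the definition of Côte and Du [CD, Definition 1.11].

### Previous results

The following results assume $p>2$ and $2\le d\le5$.

- Côte, Martel, Yuan and Zhao [CMYZ] constructed and classified the $(1,1)$-solitons. Ishizuka [I1, I2] determined the asymptotics for $k=2,3$.
- Côte and Du [CD] constructed symmetric examples from collinear configurations, the triangle, square, pentagon, cube, icosahedron, simplices and orthoplexes; see also [IN]. These give $k\le5$ for $d=2$, and $k\in\{1,\dots,6,8,12\}$ for $d=3$. They conjectured nonexistence for regular polygons with at least seven vertices and noted that the hexagon is critical.
- Ishizuka [I4] proved that for $d=2$ there is no $(1,k)$-soliton with $k\ge6$. He explicitly left open the sequential case.

To my knowledge, no value of $k$ had been excluded in any dimension $d\ge3$.

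### The result

Define the *strict kissing number*
$$\tau_d^*=\max\{k:\ \exists\,\omega_1,\dots,\omega_k\in \mathbb S^{d-1}\text{ with }\omega_i\cdot\omega_j<\tfrac12\text{ for }i\ne j\}.$$

**Theorem 1.** *Assume (2) and let $k\ge1$. The following are equivalent:*

1. *Equation (1) has a $(1,k)$-soliton.*
2. *Equation (1) has a sequential $(1,k)$-soliton.*
3. *$k\le\tau_d^*$.*

*Moreover, every sequential $(1,k)$-soliton is a $(1,k)$-soliton, and $|z_i(t)-z_j(t)|\asymp\log t$ for all $i\ne j$ and large $t$.*

The same holds with all signs reversed. In particular:

- **$d=2$.** Here $\tau_2^*=5$. This extends [I4] to sequential solitons and to $1<p\le2$.
- **$d=3$, $1<p<5$.** A $(1,k)$-soliton exists **if and only if $k\le12$**. Indeed, the icosahedron gives $\tau_3^*\ge12$, and the thirteen spheres theorem [SW] gives $\tau^*_3\le12$. Nonexistence for $k\geq13$ and existence for $k=7,9,10,11$ are new even for $p=3$.
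- **$d=4,8,24$.** There is no $(1,k)$-soliton for $k\ge24$, $k\geq240$ and $k\geq196560$, respectively. The optimal kissing configurations have these sizes, are unique, and contain angles of $60^\circ$ [LLM, BS].

### Method and credits

The main difficulty comes from configurations in which repulsion and attraction cancel at leading order. In the plane only the hexagon does this, and [I4] computes its Hessian. In higher dimensions there are many such configurations, and they can be flexible and occur at several scales. We do not classify them. Instead we combine an inequality at each vertex with o-minimality to obtain a gradient inequality valid for all well-separated configurations (Proposition 7).

The splitting of the energy into pair and three-body terms, and the farthest-point argument, come from [I4]. The selection of self-similar times is related to Ishizuka's deficit argument [I3] and to [GK]. Section 3 follows ideas of [Ku, KMP], and the functional $M$ in Section 6 adapts [HJ].

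**Conventions.** Constants may depend on $d,p,\alpha,k$. In arguments along a fixed sequence, curve or solution, they may also depend on that object. We use the following standard facts [GNN, Kw, CGNT]. The function $Q$ is radially decreasing, $r^{(d-1)/2}e^rQ(r)$ has a positive limit, and $Q'/Q\to-1$. The operator $L=1-\Delta-pQ^{p-1}$ has kernel $\operatorname{span}\{\partial_lQ\}$ and exactly one negative eigenvalue $-\beta^2$, which is simple, with normalized eigenfunction $\phi$.

## 2. The interaction energy

We call the pairs of indices *edges*. An edge $0i$ is a *spoke*, and an edge $ij$ with $i,j\ge1$ is a *chord*. Write
$$\rho_{ij}=|z_i-z_j|,\quad \omega_{ij}=\frac{z_j-z_i}{\rho_{ij}},\qquad \rho_i=\rho_{0i},\quad\omega_i=\omega_{0i}.$$
Let $\nu=d/2-1$ and $\psi(r)=c_0r^{-\nu}K_\nu(r)$, where $K_\nu$ is the modified Bessel function and $c_0>0$ is fixed below. Put $g=-\psi'$ and $m=\psi/g$. Bessel's equation gives
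$$g'=-\big(m+\tfrac{d-1}r\big)g,\qquad m'=m^2+\tfrac{d-1}rm-1. \tag{3}$$
As $r\to\infty$, we have $g\asymp r^{-(d-1)/2}e^{-r}$ and $m=1-\frac{d-1}{2r}+O(r^{-2})$. Hence $g'/g\to-1$ and $m'=O(r^{-2})$. Set
$$\bar p=\min(p,2),\qquad \gamma=\begin{cases}(p+1)/2,&p<3,\\ 9/5,&p\ge3,\end{cases}\qquad\Lambda(r)=r^{-p(d-1)/2}e^{-\gamma r}.$$
Then $1<\gamma<\bar p$. Define $U(z)=S(Q_z)-(k+1)S(Q)$ and $V=G-H$, where
$$G=\sum_{i\geq1}\psi(\rho_i)-\sum_{\text{chords}}\psi(\rho_{ij}),\qquad H=c_-\sum_{i\geq1}\Lambda(\rho_i)+c_+\sum_{\text{chords}}\Lambda(\rho_{ij}).$$

**Lemma 2.** *The constants $c_0>0$ and $c_\pm$ can be chosen so that*
$$|U-V|+|\nabla U-\nabla V|=o(\Lambda(D))\qquad(D\to\infty).$$
*If $p<3$, then $c_->0$ and $c_-+c_+>0$. If $p\ge3$, then $c_\pm=0$.*

*Proof.* We have
$$U=\sum_{i<j}\big(S(Q_i+Q_j)-2S(Q)\big)-\frac1{p+1}\int\mathcal T(Q_0,\dots,Q_k),$$
where $\mathcal T(a)=|\sum a_i|^{p+1}+(k-1)\sum|a_i|^{p+1}-\sum_{i<j}|a_i+a_j|^{p+1}$.

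*The three-body term.* It vanishes if $k=1$. Otherwise order the variables so that $|a_0|\ge|a_1|\ge\cdots$, and write
$$\frac{\partial_i\mathcal T}{p+1}=f\Big(\sum_j a_j\Big)-f(a_i)-\sum_{j\ne i}\big(f(a_i+a_j)-f(a_i)\big).$$
By the mean value theorem, this is $O(|a_0|^{p-1}|a_2|)$ for $i=1$ and $O(|a_0|^{p-1}|a_1|)$ for $i\ge2$. For $i=0$ it is $O(|a_0|^{p-2}|a_1a_2|)$, because $|f'(a_0+x)-f'(a_0)|\lesssim|a_0|^{p-2}|x|$ when $|x|\le k|a_0|$. By Euler's identity,
$$|\mathcal T|+\sum|a_i\partial_i\mathcal T|\lesssim|a_0|^{p-1}|a_1a_2|.$$
Since $|\nabla Q|\lesssim Q\lesssim e^{-|x|}$, the three-body term and its gradient are $O(\int e^{-\ell(x)}dx)$. Here $\ell=(p-1)\ell_1+\ell_2+\ell_3$, and $\ell_1\le\ell_2\le\ell_3$ are the distances from $x$ to the three nearest centers.

Any two of these distances have sum at least $D$. Also $\ell_3\ge D/\sqrt3$, since the squared sides of the triangle sum to at most $3\sum\ell_i^2$. For $p\ge3$ we get $\ell\ge2D$. For $p<3$,
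$$\ell\ge\gamma(\ell_1+\ell_2)+(2-\gamma)(\ell_3-\ell_1)\ge\Big(\gamma+(2-\gamma)\big(\tfrac1{\sqrt3}-\tfrac12\big)\Big)D,$$
where we used $\ell_1\le(\ell_1+\ell_2)/2$. As $\int e^{-\epsilon\ell}\lesssim_\epsilon1$ for every $\epsilon>0$, in both cases $\int e^{-\ell}=o(\Lambda(D))$.

*The pair terms.* Two solitons at distance $r$ whose signs have product $\sigma$ contribute $-\sigma\Psi(r)-\mathcal N_\sigma(r)$. Here $\Psi=Q^p*Q$ and
$$\mathcal N_\sigma(r)=\frac1{p+1}\int J_\sigma\big(Q(x+\tfrac r2e_1),Q(x-\tfrac r2e_1)\big)\,dx,$$
$$J_\sigma(a,b)=|a+\sigma b|^{p+1}-a^{p+1}-b^{p+1}-\sigma(p+1)(a^pb+ab^p).$$
The function $\mu=(1-\Delta)\Psi=Q^p*Q^p$ is positive, radial and $O(e^{-p'r})$, where we fix $p'\in(\gamma,p)$. With $\mathcal K=r^{-\nu}K_\nu$ and $\mathcal I=r^{-\nu}I_\nu$, variation of constants gives
$$\Psi(r)=\mathcal K(r)\int_0^r\mathcal I\mu\,t^{d-1}dt+\mathcal I(r)\int_r^\infty\mathcal K\mu\,t^{d-1}dt.$$
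Take $c_0=\int_0^\infty\mathcal I\mu\,t^{d-1}dt$. Then $|\Psi-\psi|+|\Psi'-\psi'|=o(\Lambda)$.

For $a\ge b>0$, Taylor's formula gives
$$|J_\sigma|+|a\partial_aJ_\sigma|+|b\partial_bJ_\sigma|\lesssim a^{p+1-\bar p}\,b^{\bar p}. \tag{4}$$
If $p\ge3$, this is $O(a^2b^2)$ for bounded $a$, so $|\mathcal N_\sigma|+|\mathcal N_\sigma'|=o(\Lambda)$.

Let $p<3$ and substitute $x=(x_1,\sqrt r\,y)$. For fixed $(x_1,y)$,
$$Q(x\pm\tfrac r2e_1)/Q(r/2)\to e^{\mp x_1-|y|^2}.$$
The $r$-derivatives of $\log Q(x\pm\frac r2e_1)$, taken at fixed $x$, are bounded and tend to $-\frac12$. Put
$$h=\max_\pm|x\pm\tfrac r2e_1|-\tfrac r2\ \ge\ \max\Big(|x_1|,\frac{|y|^2}{1+|y|}\Big)\qquad(r\ge1).$$
The smaller of the two distances is at least $r/2-h$. So the right side of (4) is at most $CQ(r/2)^{p+1}(1+h)^Ce^{-2(\bar p-\gamma)h}$. Dominated convergence and Euler's identity give
$$\mathcal N_\sigma=(c_\sigma+o(1))\Lambda,\qquad\mathcal N_\sigma'=-(\gamma c_\sigma+o(1))\Lambda,\qquad c_\sigma=C\int_{\mathbb R}J_\sigma(e^{-x_1},e^{x_1})\,dx_1,$$
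with $C>0$ independent of $\sigma$. Finally, $J_\pm$ vanish on the axes, and for $a,b>0$,
$$\frac{\partial_a\partial_bJ_-}{p(p+1)}=a^{p-1}+b^{p-1}-|a-b|^{p-1}>0,\qquad\frac{\partial_a\partial_b(J_-+J_+)}{p(p+1)}=(a+b)^{p-1}-|a-b|^{p-1}>0.$$
Hence $c_->0$ and $c_-+c_+>0$. ∎

Put $F=-\nabla V$ and $g_{ij}=g(\rho_{ij})$. Then $\sum_{i=0}^kF_i=0$, and for $i\ge1$,
$$F_i=(g_{0i}-n_{0i})\,\omega_i+\sum_{j\ne0,i}(g_{ij}+n_{ij})\,\omega_{ij}, \tag{5}$$
where $n_{0i}=-c_-\Lambda'(\rho_i)$ and $n_{ij}=-c_+\Lambda'(\rho_{ij})$. On every edge, $|n_{ij}|\lesssim\Lambda(\rho_{ij})=o(g_{ij}/D)$. We also set
$$\Phi=|F|+e^{-2D}.$$

## 3. Two consequences of o-minimality

By (3), the functions $e^x,\ m(e^x),\ g(e^x)$ form a Pfaffian chain on $\mathbb R$. By Wilkie's theorem [W], they generate an o-minimal expansion of the real field, and $V$ is definable in it.

We use two standard facts [vdD]: definable choice, and the fact that a definable function $h(s)$ is eventually $C^1$ and monotone. Since $h'$ is also definable, it has a limit in $[-\infty,\infty]$. By l'Hôpital's rule,
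$$\lim_{s\to\infty} h'(s)=\lim_{s\to\infty} h(s)/s. \tag{6}$$

**Lemma 3.**

(a) *For $D$ large, $|V|\lesssim\Phi$.*

(b) *Fix $A>0$. As $s\to\infty$, we have $e^s\big(V+s^{-1}z\cdot\nabla V\big)\to0$ uniformly on the set where $|z|\le As$ and $|V|+|\nabla V|\le Ae^{-s}$.*

*Proof.* (a) The function $s\mapsto\sup_{D(z)=s}|V|/\Phi$ is finite and definable. If (a) fails, there is therefore a definable curve $z(s)$ with $D=s$ and $|V|/\Phi\to\infty$.

Group the indices into clusters by the relation $\rho_{ij}=O(s)$. Between different clusters, $\rho_{ij}/s\to\infty$. Let $V^\circ$ be the sum of the terms of $V$ internal to clusters. Along the curve, $V-V^\circ$ and its gradient are $O(e^{-2s})$. The function $V^\circ$ is invariant under translation of each cluster, and by (6), $z_i'-z_j'$ is bounded within a cluster. Thus $|\frac d{ds}V^\circ|\lesssim\Phi$.

Since $\Phi\lesssim e^{-s}$, (6) gives $(\log\Phi)'\le-\frac12$ eventually. Hence $|V^\circ(z(s))|\lesssim\int_s^\infty\Phi\lesssim\Phi(z(s))$, a contradiction.

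(b) Otherwise there is a definable curve $z(s)$ in this set along which the expression stays away from $0$. By (6), $z'-z/s\to0$. The function $P(s)=e^sV(z(s))$ is bounded and definable, so $P'\to0$. But
$$P'=e^s(V+z'\cdot\nabla V)=e^s(V+s^{-1}z\cdot\nabla V)+o(1),$$
a contradiction. ∎

## 4. The gradient inequality

**Lemma 4.** *Let $\mathbf e,\mathbf e_1,\dots,\mathbf e_n$ be unit vectors with $-1<\mathbf e\cdot\mathbf e_j\le-\frac12$. Let $a\geq0$, $b_j>0$, and $X=a\mathbf e+\sum b_j\mathbf e_j$. For each $j$ there is a unit vector $w$ with*
$$w\cdot\mathbf e=\tfrac{\sqrt3}2,\qquad w\cdot X\le\tfrac{\sqrt3}2(a-b_j).$$
*In particular, $X=0$ implies $b_j\le a$. If $X=0$, the $\mathbf e_j$ are distinct, and some $b_j=a$, then $n=2$, $b_1=b_2=a$ and $\mathbf e+\mathbf e_1+\mathbf e_2=0$.*

*Proof.* Write $\mathbf e_l=-\cos A_l\,\mathbf e+\sin A_l\,\mathbf t_l$, where $0<A_l\le\pi/3$ and $\mathbf t_l\perp\mathbf e$ is a unit vector. Take $w=\frac{\sqrt3}2\mathbf e-\frac12\mathbf t_j$. Then
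$$w\cdot\mathbf e_j=-\cos(A_j-\tfrac\pi6)\le-\tfrac{\sqrt3}2,\qquad w\cdot\mathbf e_l\le-\cos(A_l+\tfrac\pi6)\le0.$$
This gives the inequality. Equality forces $A_l=\pi/3$ for all $l$, and $\mathbf t_l=-\mathbf t_j$ for $l\neq j$. Thus $\mathbf e_l=-\mathbf e-\mathbf e_j$ for $l\ne j$. There is at most one such $l$ by distinctness, and at least one because $\mathbf e+\mathbf e_j\ne0$. Then $X=0$ gives $b_l=a$. ∎

In this section and the next, we consider a sequence of configurations with $D\to\infty$. We pass to subsequences so that each of the finitely many quantities considered has a limit, possibly infinite. For a chord put
$$c_{ij}=-\omega_i\cdot\omega_{ij}=\frac{\rho_i^2+\rho_{ij}^2-\rho_j^2}{2\rho_i\rho_{ij}},\qquad\lambda_{ij}=|\rho_{ij}-\rho_i|+|\rho_{ij}-\rho_j|.$$

- A chord is *tight* if $\lambda_{ij}\to0$. Otherwise it is *slack*, and then $\lambda_{ij}\gtrsim1$.
- An edge is *strong* if $g_{ij}/\Phi\to\infty$. Otherwise $g_{ij}\lesssim\Phi$. Strong edges eventually have length at most $2D$.
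- A vertex $i\ge1$ is *strong* if it lies on a strong edge.

**Lemma 5.** *Suppose a chord satisfies $\rho_i,\rho_j,\rho_{ij}\asymp D$ and $\rho_{ij}\ge\max(\rho_i,\rho_j)-o(1)$. Then $c_{ij}+c_{ji}-1$ and $\frac12-\omega_i\cdot\omega_j$ are $O(\lambda_{ij}/D)$. If the chord is slack, both are $\gtrsim\lambda_{ij}/D$.*

*Proof.* Let $a=\rho_i\ge b=\rho_j$ and $c=\rho_{ij}$. The law of cosines gives
$$c_{ij}+c_{ji}-1=\frac b{2a^2}(a-b)+\frac{a+b}{2ab}\Big(1+\frac{(a-b)^2}{ac}\Big)(c-a),$$
$$\tfrac12-\omega_i\cdot\omega_j=\frac1{2a}(a-b)+\frac{a+c}{2ab}(c-a). \tag{7}$$
All four coefficients are $\asymp1/D$. Moreover $\lambda_{ij}\asymp(a-b)+|c-a|$ and $c-a\ge-o(1)$. ∎

**Lemma 6.** *Let $i$ be a strong vertex.*

(a) *The spoke $0i$ is strong. For every chord $ij$, $\lim(\rho_{ij}-\rho_i)\in[0,\infty]$, and at least one of these limits is finite.*

(b) *If the limit is $0$ for $ij$, it is also $0$ for a second chord $il$, called its partner. The limit is $\infty$ for all other chords at $i$, and $\omega_i+\omega_{ij}+\omega_{il}\to0$.*

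(c) *If $ij$ and its partner $il$ are both tight, then*
$$g_{0i}\big(|\rho_{ij}-\rho_i|+|\rho_{il}-\rho_i|\big)\lesssim\Phi+\Lambda(D)+\sum_{h\ne0,i,j,l}g_{ih}+g_{0i}\frac{\lambda_{ij}+\lambda_{il}}D.$$

*Proof.* Let $D_i\le2D$ be the length of the shortest edge at $i$, and let $I_i=\{j\ne0,i:\rho_{ij}-D_i=O(1)\}$. Every vertex of $I_i$ is strong. Divide (5) by $g(D_i)$ and pass to the limit:
$$a\mathbf e+\sum_{j\in I_i}b_j\mathbf e_j=0. \tag{8}$$
Here $\mathbf e=\lim\omega_i$, $\mathbf e_j=\lim\omega_{ij}$, $a=\lim e^{D_i-\rho_i}\geq0$ and $b_j=\lim e^{D_i-\rho_{ij}}>0$. Some coefficient equals $1$, so $I_i\ne\emptyset$.

First, $\rho_i=O(D)$. Otherwise, among the strong vertices $j$ with $|z_j-z_i|=O(D)$, choose one maximizing $|\hat z_j|$, where $\hat z_j=\lim(z_j-z_i)/D$. In (8) at $j$ we have $a=0$, while $(\hat z_l-\hat z_j)\cdot\hat z_j<0$ for all $l\in I_j$. This is impossible.

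Next, $\rho_i/D_i\to1$. Otherwise, among the strong vertices with $\lim\rho_i/D_i>1$, choose one maximizing $\lim\rho_i/D$. For $j\in I_i$ we have $D_j\le D_i+O(1)$, so maximality forces $\lim\rho_j/\rho_i\le1$. Thus $\mathbf e\cdot\mathbf e_j=-\lim c_{ij}<0$. Since $a=0$, this contradicts (8).

For $j\in I_i$ it follows that $\rho_{ij}/\rho_i\to1$ and $\chi_j:=\lim\rho_j/\rho_i\in(0,1]$. Hence
$$\mathbf e\cdot\mathbf e_j=-1+\chi_j^2/2\in(-1,-\tfrac12].$$
The $\mathbf e_j$ are distinct because $\rho_{jl}\ge D\ge D_i/2$. Lemma 4 applied to (8) proves (a) and (b).

For (c), let $X=g_{0i}\omega_i+g_{ij}\omega_{ij}+g_{il}\omega_{il}$. By (5), $|X|$ is controlled by the first three terms on the right side of (c). We have
$$X\cdot\omega_i=g_{0i}-c_{ij}g_{ij}-c_{il}g_{il},$$
$$X\cdot(\omega_{ij}-\omega_{il})=g_{0i}(c_{il}-c_{ij})+(g_{ij}-g_{il})(1-\omega_{ij}\cdot\omega_{il}).$$
Also $c_{ij}=\frac12+O(\lambda_{ij}/D)$, likewise for $c_{il}$, and $\omega_{ij}\cdot\omega_{il}\to-\frac12$. So the right side of (c) controls $|g_{ij}-g_{0i}|$ and $|g_{il}-g_{0i}|$. Since $g'/g\to-1$, (c) follows. ∎

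**Proposition 7.** *For all $z$ with $D$ sufficiently large, $\ |V|+\Lambda(D)\lesssim|\nabla V|$.*

*Proof.* Write $\Lambda=\Lambda(D)$. By Lemma 3(a) and $e^{-2D}=o(\Lambda)$, it suffices to prove $\Phi\gtrsim\Lambda$. Suppose that $\Phi=o(\Lambda)$ along a sequence with $D\to\infty$. Then also $V=o(\Lambda)$.

Let $\Sigma$ be the sum of $g_{ij}\lambda_{ij}$ over the strong slack chords, and $\Sigma'$ the same sum over the strong tight chords. Every slack chord satisfies $g_{ij}\lesssim\Sigma+\Phi$.

*Step 1: $\Sigma'\lesssim\Lambda+o(\Sigma)$.* Let $ij$ be strong and tight, with partner $il$ at $i$. The partner is strong. If it is slack, then $g_{ij}|\rho_{ij}-\rho_i|=o(g_{il})=o(\Sigma)$. If it is tight, use Lemma 6(c). Each $g_{ih}$ there is $O(\Phi)+o(\Sigma)$, because $\lambda_{ih}\to\infty$. Summing over both endpoints of all strong tight chords gives $\Sigma'\lesssim\Lambda+o(\Sigma)+\Sigma'/D$, and the claim follows.

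*Step 2: a radial identity.* Sum $m(\rho_i)F_i\cdot\omega_i=O(\Phi)$ over the strong vertices. Edges that are not strong contribute $O(\Phi)$ to this sum, to $G$ and to $H$. With $\kappa_{ij}=m(\rho_i)c_{ij}+m(\rho_j)c_{ji}$, we obtain
$$G=\sum_{\text{strong chords}}g_{ij}\big(\kappa_{ij}-m(\rho_{ij})\big)+\sum_{\text{strong }i}m(\rho_i)n_{0i}+\sum_{\text{strong chords}}\kappa_{ij}n_{ij}+O(\Phi).$$
Lemma 5 applies to all strong chords by Lemma 6(a). Moreover,
$$\kappa_{ij}-m(\rho_{ij})=m(\rho_{ij})(c_{ij}+c_{ji}-1)+O(\lambda_{ij}/D^2).$$
So the first sum is at least $(c\Sigma-C\Sigma')/D$.

On tight chords $\kappa_{ij}\to1$. On strong slack chords $\Lambda(\rho_{ij})=o(\Sigma/D)$. Since $\Lambda'(r)/\Lambda(r)\to-\gamma$, the other two sums add up to $\gamma H+o(\Lambda+\Sigma/D)$. Using Step 1 and $G-H=V=o(\Lambda)$, we get
$$c\,\Sigma/D+(\gamma-1)H\le o(\Lambda). \tag{9}$$

*Step 3: the contradiction.* Since $|H|\lesssim\Lambda$, (9) gives $\Sigma\lesssim D\Lambda$. Hence every slack chord has length at least $(\gamma-o(1))D$.

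A shortest edge is strong. Let $i\ge1$ be one of its endpoints. By Lemma 6(a), $\rho_i=D+O(1)$, and some chord $ij$ has length $D+O(1)$. This chord must be tight. If $il$ is its partner, then $\rho_{jl}=(\sqrt3+o(1))D$, whereas $\rho_j=D+O(1)$. So $jl$ is slack. Therefore $\gamma\le\sqrt3$, which forces $p<3$.

Chords that are slack or not strong contribute $o(\Lambda)$ to $H$. Each vertex lies on at most two strong tight chords, so
$$\sum_{\text{strong tight}}\Lambda(\rho_{ij})\le(1+o(1))\sum_{i\geq1}\Lambda(\rho_i).$$
Consequently
$$H\ge\big(\min(c_-,c_-+c_+)-o(1)\big)\sum_{i\geq1}\Lambda(\rho_i)-o(\Lambda)\gtrsim\Lambda,$$
by Lemma 2 and the existence of a spoke of length $D+O(1)$. This contradicts (9). ∎

## 5. Self-similar configurations

**Proposition 8.** *Suppose that, along a sequence of pairs $(s,z)$,*
$$s\to\infty,\qquad D(z)\to\infty,\qquad z/s\to x,\qquad e^sF(z)\to x$$
*for some $x\in(\mathbb R^d)^{k+1}$. Then $k\le\tau_d^*$.*

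*Proof.* By Proposition 7, $\Lambda(D)\lesssim e^{-s}$. So all edges have length $\asymp s$, the $x_i$ are distinct, and $\Phi\asymp e^{-s}$. Put $y_i=x_i-x_0$. Since $\sum F_i=0$, we have $x_0=-\frac1{k+1}\sum_{i\ge1}y_i$.

*Step 1: the limiting points.* Choose $i$ with $R=|y_i|$ maximal. Then $\lim c_{ij}>0$ for all chords $ij$, so eventually $F_i\cdot\omega_i\le2g_{0i}$. On the other hand,
$$\lim e^sF_i\cdot\omega_i=(y_i+x_0)\cdot y_i/R\ge R/(k+1).$$
Thus $g_{0i}\gtrsim e^{-s}$, and $R\le1$.

If a vertex $i$ is strong, Lemma 6(a) gives $|y_i|\le|y_i-y_j|$ for all chords $ij$. If it is not, all edges at $i$ have $g\lesssim e^{-s}$, so $|y_i|=1\le|y_i-y_j|$. Hence every chord satisfies $|y_i-y_j|\ge\max(|y_i|,|y_j|)$. It follows that $\lim c_{ij}>0$ and $y_i\cdot y_j\le\frac12|y_i||y_j|$. Therefore
$$|x_0|^2\le\frac{k+k(k-1)/2}{(k+1)^2}<\frac12.$$

*Step 2: vertices that are not strong.* At such a vertex, $a=\lim e^sg_{0i}$ and $b_j=\lim e^sg_{ij}$ are finite. If $b_j>0$, then $|y_j-y_i|=1$ and $y_i\cdot(y_j-y_i)=-1+|y_j|^2/2\in(-1,-\frac12]$. Equation (5) gives
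$$ay_i+\sum_jb_j(y_j-y_i)=y_i+x_0.$$
Taking the scalar product with $y_i$ shows $a>0$. When $b_j>0$, Lemma 4 gives
$$\tfrac{\sqrt3}2(a-b_j)\ge\tfrac{\sqrt3}2-|x_0|>0.$$
Thus $\lim(\rho_{ij}-\rho_i)>0$ for every chord at $i$.

So both endpoints of a tight chord are strong, and Lemma 5 applies to every chord. In particular,
$$\tfrac12-\omega_i\cdot\omega_j\gtrsim1/D\quad\text{on slack chords},\qquad\tfrac12-\omega_i\cdot\omega_j=o(1/D)\quad\text{on tight chords}. \tag{10}$$
It remains to move the $\omega_i$ by $o(1/D)$ so that these quantities become positive on the tight chords.

*Step 3: the graph of tight chords.* Put $\hat y_i=y_i/|y_i|$. These unit vectors are distinct. On a tight chord, $|y_i|=|y_j|$ and $\hat y_i\cdot\hat y_j=\frac12$. By Lemma 6(b), a vertex $i$ lies on at most two tight chords, and if there are two, $ij$ and $il$, then $\hat y_j+\hat y_l=\hat y_i$.

Thus along each nontrivial component of this graph, labelled consecutively,
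$$\hat y_i=\cos\tfrac{i\pi}3\,\mathbf f_1+\sin\tfrac{i\pi}3\,\mathbf f_2$$
for an orthonormal pair $\mathbf f_1,\mathbf f_2$. The component is a path or a $6$-cycle. Put $\Delta_i=\frac12-\omega_i\cdot\omega_{i+1}$ on its edges.

We claim that on a $6$-cycle the mean $\bar\Delta$ of the $\Delta_i$ satisfies
$$0<\bar\Delta=o(1/D),\qquad|\Delta_i|\lesssim\bar\Delta. \tag{11}$$
Let $r=\rho_1$ and $\lambda=\sum\lambda_{i,i+1}\to0$. Let $B=e^{-s}+\sum g_{ih}$, summed over all other chords meeting the cycle. Summing Lemma 6(c) and absorbing its last term gives $g(r)\lambda\lesssim B$.

Since $\sum\hat y_i=0$ on the cycle,
$$\sum_{i=1}^6F_i\cdot\omega_i=(6|y_1|+o(1))e^{-s}.$$
Expand the left side using (5). Each other chord contributes at most $-cg_{ih}$, because $\lim c_{ih}>0$. The terms $n_{0i}$ and $n_{i,i+1}$ vanish if $p\ge3$. If $p<3$, they contribute $-6\gamma(c_-+c_++o(1))\Lambda(r)\le0$. Hence, by Lemma 5,
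$$B\lesssim\sum_{i=1}^6\big(g_{0i}-g_{i,i+1}(c_{i,i+1}+c_{i+1,i})\big)=g(r)\Big(\sum_{i=1}^6(\rho_{i,i+1}-\rho_i)+o(1)\lambda\Big).$$
Since $B>0$ and $B\gtrsim g(r)\lambda$, we get $\lambda>0$ and $\sum(\rho_{i,i+1}-\rho_i)\gtrsim\lambda$. By (7),
$$r\Delta_i=\rho_{i,i+1}-\tfrac12(\rho_i+\rho_{i+1})+o(1)\lambda.$$
This proves (11).

On a path, define instead $\bar\Delta=\max|\Delta_i|+D^{-2}$. Then (11) holds as well.

*Step 4: perturbation.* On each nontrivial component, solve
$$\tfrac{\sqrt3}2(\mu_{i+1}-\mu_i)=\bar\Delta-\Delta_i,\qquad\mu_1=0.$$
This is consistent on a cycle, since $\bar\Delta$ is the mean. By (11), $\mu_i=O(\bar\Delta)$. Let $\mathbf t_i=-\sin\frac{i\pi}3\,\mathbf f_1+\cos\frac{i\pi}3\,\mathbf f_2$ and
$$\tilde\omega_i=\frac{\omega_i+\mu_i\mathbf t_i}{|\omega_i+\mu_i\mathbf t_i|}=\omega_i+\mu_i\mathbf t_i+o(\bar\Delta).$$
Leave the other vectors unchanged. Since $\mathbf t_i\cdot\hat y_{i\pm1}=\pm\frac{\sqrt3}2$,
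$$\tfrac12-\tilde\omega_i\cdot\tilde\omega_{i+1}=\Delta_i+\tfrac{\sqrt3}2(\mu_{i+1}-\mu_i)+o(\bar\Delta)=(1+o(1))\bar\Delta>0.$$
All displacements are $o(1/D)$, so by (10) the slack pairs still have scalar product less than $\frac12$. Hence $k\le\tau_d^*$. ∎

## 6. Dynamics near a sum of solitons

Let $C_*=2\alpha\|\partial_1Q\|_{L^2}^2$. Suppose $(u,\partial_tu)$ is within a small distance $\delta$ of some $(Q_{z'},0)$ with $D(z')$ large. The implicit function theorem gives a locally unique $z=z'+O(\delta)$ such that, as in [I1],
$$u=Q_z+\varepsilon,\qquad\partial_tu=\eta,\qquad\langle\eta+2\alpha\varepsilon,\nabla Q_i\rangle=0\quad(0\le i\le k). \tag{12}$$
Indeed, the Jacobian in $z$ is close to $C_*\mathrm{Id}$. The centers are $C^1$ functions of $\partial_tu+2\alpha u\in H^{-1}$. Continued along a solution, they are therefore $C^1$ in time and continuous in the initial data.

Fix $\theta\in(\gamma/2,\bar p/2)$ and put
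$$q=e^{-\theta D},\qquad N=\|\varepsilon\|_{H^1}+\|\eta\|_{L^2},\qquad\mathfrak d=N+q,\qquad Y=\|S'(u)\|_{H^{-1}}+\|\eta\|_{L^2}.$$
Let $\mathcal E=E-(k+1)S(Q)$, $\phi_i=\phi(\cdot-z_i)$, and $a=(\langle\varepsilon,\phi_i\rangle)_{0\le i\le k}$. The *tube* is the region $\mathfrak d\le\delta_0$, with $\delta_0$ small. In this section, $o(\cdot)$ refers to $\mathfrak d\to0$, and constants do not depend on the solution. Note that
$$q^2=o(\Lambda(D)),\qquad|U|\lesssim q,\qquad\big\||Q_iQ_j|^{\bar p/2}\big\|_{L^2}\lesssim q\quad(i\ne j).$$

**Lemma 9.** *For a solution in the tube,*
$$Y\lesssim N+q,\qquad N\lesssim Y+q,\qquad\Lambda(D)+|V|+|F|\lesssim Y, \tag{13}$$
$$C_*\dot z=F+o(Y), \tag{14}$$
$$\mathcal E=U+O(N^2+q^2),\qquad\mathcal E\ge U+cN^2-C(|a|^2+q^2). \tag{15}$$
*There is also a locally Lipschitz function $M(t)$ with*
$$|M|\lesssim Y\|\eta\|_{L^2},\qquad M'\le-cY^2+C\|\eta\|_{L^2}^2\quad\text{a.e.} \tag{16}$$

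*Proof.* *Expansions.* Let $L_z=1-\Delta-f'(Q_z)$. We have
$$|S'(Q_z)|=\Big|f(Q_z)-\sum f(Q_i)\Big|\lesssim\sum_{i\ne j}|Q_iQ_j|^{\bar p/2},$$
$$|f(Q_z+\varepsilon)-f(Q_z)-f'(Q_z)\varepsilon|\lesssim|\varepsilon|^{\bar p}+|\varepsilon|^p.$$
Sobolev's inequality therefore gives
$$\|S'(u)-L_z\varepsilon\|_{H^{-1}}\lesssim q+N^{\bar p},\qquad\mathcal E=U+\tfrac12\langle L_z\varepsilon,\varepsilon\rangle+\tfrac12\|\eta\|_{L^2}^2+O(qN+N^{1+\bar p}). \tag{17}$$

*Coercivity.* The spectral properties of $L$ and a partition of unity at scale $D$ give the standard bound
$$\langle L_zv,v\rangle\ge c\|v\|_{H^1}^2-C\sum_i\big(\langle v,\phi_i\rangle^2+|\langle v,\nabla Q_i\rangle|^2\big).$$
Also $L_z\nabla Q_i$ and $(L_z+\beta^2)\phi_i$ are $o(1)$ in $L^2$. By (12), the $L^2$ projection of $\varepsilon$ onto $\operatorname{span}\{\partial_lQ_i\}$ has size $O(\|\eta\|_{L^2})$. Applying the bound to the complementary part of $\varepsilon$ gives
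$$\langle L_z\varepsilon,\varepsilon\rangle+\|\eta\|_{L^2}^2\ge cN^2-C|a|^2.$$
With (17), this proves (15). Since $|a|\lesssim\|L_z\varepsilon\|_{H^{-1}}+o(N)$, it also gives $N\lesssim\|L_z\varepsilon\|_{H^{-1}}+\|\eta\|_{L^2}$. The first two estimates of (13) now follow from (17).

*The force.* We claim that
$$\langle S'(u),\nabla Q_i\rangle=-\nabla_{z_i}U+O(N^2+q^2). \tag{18}$$
We have $\nabla_{z_i}U=-\langle S'(Q_z),\nabla Q_i\rangle$ and $(1-\Delta-f'(Q_i))\nabla Q_i=0$. So, with $w=Q_z-Q_i$, the error in (18) is at most
$$C\int_0^1\!\!\int|\varepsilon|\,|Q_i|\,\big|f'(Q_i+w+\tau\varepsilon)-f'(Q_i)\big|\,dx\,d\tau.$$
If $p\le2$, then
$$|b|\,|f'(b+x)-f'(b)|\lesssim\min\big(|b||x|^{p-1},|b|^{p-1}|x|\big).$$
The right side is increasing and subadditive in $|x|$, and at most $|bx|^{p/2}$. Thus the integrand is $\lesssim|\varepsilon|(|Q_iw|^{p/2}+|\varepsilon|)$. If $p>2$, it is $\lesssim|\varepsilon|(|Q_iw|+|\varepsilon|+|\varepsilon|^{p-1})$. Both bounds give (18).

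By (18) and Lemma 2, $|F|\lesssim Y+o(\Lambda(D))$. Proposition 7 then completes (13). In particular, $N^2+q^2=o(Y)$.

Differentiating (12) and using $\partial_t\eta+2\alpha\eta=-S'(u)$ gives
$$C_*\dot z_i=\langle S'(u),\nabla Q_i\rangle+o(|\dot z|).$$
Together with (18) and Lemma 2, this proves (14).

*The function $M$.* Let $\tilde f=f$ if $p\le2$. If $p>2$, let $\tilde f$ agree with $f$ on $|x|\le(k+1)\|Q\|_\infty+1$ and extend it continuously by constants. Put
$$\xi=u-(1-\Delta)^{-1}\tilde f(u),\qquad M=\langle\xi,\eta\rangle.$$
For $p>2$ we have $|f(u)-\tilde f(u)|\lesssim|\varepsilon|^p$. So in all cases
$$\|\xi-(1-\Delta)^{-1}S'(u)\|_{H^1}\lesssim N^2=o(Y).$$

The map $u\mapsto\xi$ is Lipschitz for the $L^2$ norm on bounded subsets of $H^1$. This is clear for $p>2$. For $p\le2$, Hölder's inequality gives $\|f(u)-f(v)\|_{L^r}\lesssim\|u-v\|_{L^2}$ with $\frac1r=\frac12+\frac{p-1}{p+1}$, and $L^r\subset H^{-2}$ because $\frac{p-1}{p+1}<\frac2d$.

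Now write
$$M(t')-M(t)=\langle\xi(t')-\xi(t),\eta(t')\rangle+\langle\xi(t),\eta(t')-\eta(t)\rangle.$$
It follows that $M$ is locally Lipschitz and $M'\le C\|\eta\|_{L^2}^2-\langle\xi,S'(u)+2\alpha\eta\rangle$. This gives (16). ∎

**Lemma 10 (trapping).** *There are $\delta_1,C>0$ with the following property. If a solution exists on $[t_0,t_1]$, $\mathfrak d(t_0)\le\delta_1$ and $\mathcal E(t_1)\ge0$, then*
$$\mathfrak d(t)\le C\,\mathfrak d(t_0)^{1/14}\le\delta_0/2\qquad(t_0\le t\le t_1).$$
*If the solution is global and $\mathcal E\ge0$ at all times, then $\mathfrak d(t)\to0$.*

*Proof.* By continuity and the monotonicity of $\mathcal E$, it suffices to bound $\mathfrak d(t_1)$ assuming that the solution stays in the tube on $[t_0,t_1]$. The energy identity gives
$$2\alpha\int_{t_0}^{t_1}\|\eta\|_{L^2}^2\le\mathcal E(t_0)\lesssim\mathfrak d(t_0).$$
Let $\chi=\min(1,t_1-t)$. By (16) and Young's inequality, $(\chi^2M)'\le-c\chi^2Y^2+C\|\eta\|_{L^2}^2$. Hence
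$$\int_{t_0}^{t_1}\chi^2Y^2\lesssim\mathfrak d(t_0). \tag{19}$$

The function $h=|a|^2+q$ is uniformly Lipschitz in time, and $h\lesssim \mathfrak d\lesssim Y^{1/2}$ by (13). If $h(t_1)>2h(t_0)$, then $h\ge h(t_1)/2$ on an interval $[t_1-ch(t_1),t_1]\subset[t_0,t_1]$, and (19) gives $h(t_1)^7\lesssim\mathfrak d(t_0)$. So in all cases $h(t_1)\lesssim\mathfrak d(t_0)^{1/7}$. By (15),
$$N(t_1)^2\lesssim\mathcal E(t_0)+h(t_1),$$
which proves the bound.

In the global case, (19) gives $\int^\infty Y^2<\infty$. Thus $\liminf\mathfrak d=0$, and the bound then gives $\mathfrak d\to0$. ∎

## 7. Proof of Theorem 1

### Sequential convergence implies convergence

For a sequential $(1,k)$-soliton, $\mathcal E$ is nonincreasing and tends to $0$ along $t_n$. So $\mathcal E\ge0$ at all times. Also $\mathfrak d(t_n)\le\delta_1$ for large $n$. By Lemma 10, the solution is a $(1,k)$-soliton. In particular, statements 1 and 2 are equivalent.

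### Necessity of $k\le\tau_d^*$

Consider a $(1,k)$-soliton, so that $\mathfrak d\to0$. For small fixed $\kappa>0$, the function $\mathcal F=\mathcal E+\kappa M$ tends to $0$. By Lemma 9 it satisfies $\mathcal F'\le-cY^2$ and $|\mathcal F|\lesssim Y$. Hence $\mathcal F\ge0$ and $\mathcal F'\le-c\mathcal F^2$, so
$$\int_t^\infty Y^2\lesssim\mathcal F(t)\lesssim\frac1t. \tag{20}$$
Since $|\dot z|+|\nabla V|\lesssim Y$, it follows that
$$|V(z(t))|\lesssim1/t,\qquad\int_t^{2t}|\dot z|\lesssim1,\qquad|z(t)|\lesssim\log t.$$
Each interval $[t,2t]$ contains a time at which $\Lambda(D)\lesssim Y\lesssim1/t$. Thus $D(t)\gtrsim\log t$. This proves $|z_i-z_j|\asymp\log t$.

Set $t=C_*e^s$ and
$$x=z/s,\qquad v=e^sF,\qquad P=e^sV,\qquad\tilde Y=e^sY.$$
Then $x$ and $P$ are bounded, and $|v|\lesssim\tilde Y$. By (20), $\int_s^{s+1}\tilde Y^2\lesssim1$. By (14),
$$\frac{dz}{ds}=v+o(\tilde Y),\qquad\frac{dP}{ds}=P-|v|^2+o(\tilde Y^2).$$
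The bounded function $W=P/s+\frac12|x|^2$ therefore satisfies
$$s\frac{dW}{ds}=-|v-x|^2+(P-x\cdot v)+o(1+\tilde Y^2).$$
Moreover, $P-x\cdot v=o(1+|v|^2)$. Along sequences where $v$ is bounded, this is Lemma 3(b). Along sequences where $|v|\to\infty$, it holds because $P$ and $x$ are bounded. Dividing by $s$ and integrating gives
$$\int_{s_0}^{s_1}|v-x|^2\,\frac{ds}s=o(\log s_1)\qquad(s_1\to\infty).$$
So $v-x\to0$ along a sequence $s\to\infty$, and $x$ converges along a subsequence. Proposition 8 gives $k\le\tau_d^*$.

### Sufficiency of $k\le\tau_d^*$

Fix unit vectors $\omega_1^*,\dots,\omega_k^*$ and $\epsilon>0$ with $2\,\omega_i^*\cdot\omega_j^*\le1-\epsilon$ for $i\neq j$. If $\omega_i=\omega_i^*$ for all $i$, then every chord satisfies
$$\rho_{ij}^2\ge(1+\epsilon)\rho_i\rho_j\ge(1+\epsilon)D^2.$$
So the shortest edge is a spoke, and $U\ge(1-o(1))\psi(D)$. By (15), after decreasing $\delta_0$ and then $\delta_1$, we have in the tube
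$$a=0\ \text{ and }\ \omega_i=\omega_i^*\text{ for all }i\quad\Longrightarrow\quad\mathcal E>0. \tag{21}$$

*A family of initial data.* Let $\mathcal B$ be the compact set of $\zeta=(b,w)\in\mathbb R^{k+1}\times(\mathbb R^d)^k$ such that
$$|b|\le\delta,\qquad\tfrac12\le|w_i|\le2,\qquad\Big|\frac{w_i}{|w_i|}-\frac{w_j}{|w_j|}\Big|\ge\frac12\quad(i\ne j).$$
Set $z_0=0$ and $z_i=Rw_i/|w_i|$. Let $\varepsilon$ be the unique element of $\operatorname{span}\{\phi_i,\partial_lQ_i\}$ with $\langle\varepsilon,\phi_i\rangle=b_i$ and $\langle\varepsilon,\nabla Q_i\rangle=0$ for all $i$. Let $u_\zeta$ be the solution with data $(Q_z+\varepsilon,0)$.

Choose $\delta$ small and then $R$ large. Then $\mathfrak d(0)\le\delta_1$. Since $\varepsilon=\sum b_i\phi_i+o(|b|)$ in $H^1$ as $R\to\infty$, (17) gives
$$\mathcal E(0)\le U+Cq^2-c|b|^2.$$
Thus $\mathcal E(0)<0$ when $|b|=\delta$. Also $\mathcal E(0)<0$ when two of the directions are at distance exactly $\frac12$, because then $D=R/2$ and $U\le-(1-o(1))\psi(D)$.

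We record a closure property. Suppose $(\zeta_n,t_n)\to(\zeta,t)$, and $u_{\zeta_n}$ exists up to time $t_n$ with $\mathcal E(t_n)\ge0$. By Lemma 10, these solutions are uniformly bounded. By continuous dependence and the continuation criterion, $u_\zeta$ exists up to time $t$, has $\mathcal E(t)\ge0$, and stays in the tube on $[0,t]$.

*The degree argument.* Fix $T>0$ and let
$$\Omega=\{(\zeta,t)\in\operatorname{int}\mathcal B\times[0,T]:\ u_\zeta\text{ exists up to time }t\text{ and }\mathcal E(t)>0\}.$$
This set is relatively open. By Lemma 10, the map
$$\Theta(\zeta,t)=\big(a(t),\ |w_1|\omega_1(t),\dots,|w_k|\omega_k(t)\big)$$
is defined and continuous on $\Omega$. It satisfies $\Theta(\zeta,0)=\zeta$. Put $\zeta^*=(0,\omega^*)$. By (21), $(\zeta^*,0)\in\Omega$.

The set $\Theta^{-1}(\zeta^*)$ is compact. Indeed, let $(\zeta,t)$ be a limit point. By the closure property, $u_\zeta$ is in the tube at time $t$, with $a(t)=0$, $\omega_i(t)=\omega_i^*$ and $|w_i|=1$. By (21), $\mathcal E(0)\ge\mathcal E(t)>0$. Hence $\zeta\notin\partial\mathcal B$, and $(\zeta,t)\in\Omega$.

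Let $\Omega_t$ be the slice of $\Omega$ at time $t$. The generalized homotopy invariance of the Brouwer degree gives
$$\deg(\Theta(\cdot,T),\Omega_T,\zeta^*)=\deg(\mathrm{Id},\Omega_0,\zeta^*)=1.$$
So $\Omega_T$ contains a point $\zeta_T$. Let $\zeta$ be a limit point of $\zeta_T$ as $T\to\infty$. By the closure property, $u_\zeta$ is global and $\mathcal E\ge0$ at all times. By Lemma 10, it is a $(1,k)$-soliton. This completes the proof of Theorem 1. ∎
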